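\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{C^{ijk}_{\alpha\beta\gamma}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Wave Systems with Multiple Speeds]
{A Short Proof of Global Existence for Nonlinear Wave Systems
in 3D with Multiple Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global existence theorem of Sideris and Tu for quasilinear wave
systems with several speeds is derived from the ordinary energy
identity, fixed-time Sobolev inequalities, and formulas for the
divergence and curl of a Lorentz boost. The argument also weakens
the smallness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

We study small solutions on $\rr^{1+3}$ of the quasilinear system
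\[
\square_ku^k\equiv(\partial_t^2-c_k^2\triangle)u^k
=\cc\,\partial_\alpha u^i\,\partial_\beta\partial_\gamma u^j,
\qquad k=1,\ldots,m,
\]
whose components travel at different speeds $c_k$. Sideris and Tu
\cite{ST} proved that such solutions are global if the system is
symmetric and the interaction of each component with itself obeys the
null condition. Our purpose is to give a simpler proof of their
theorem, for the same class of data and with all of its conclusions.

The obstacle created by the different speeds is that the Lorentz boosts
\[
L_k=c_k^2t\nabla+x\partial_t
\]
commute with $\square_k$ but not with the other d'Alembertians. They
are therefore usually discarded, leaving the translations, the
rotations $\Omega$, and the scaling field $S$. We keep them, but never
commute them with the equation. For a scalar function $f$, the
expression $L_kf$ is a vector field on $\rr^3$, and
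\[
\nabla\cdot L_kf=\partial_t(S+2)f-t\,\square_kf,\qquad
\nabla\wedge L_kf=-\partial_t\Omega f.
\]
Thus an energy containing no boosts, together with
$t\|\square_ku^k\|_{L^2}$, controls $L_ku^k$ in $\dot H^1\subset L^6$.
Once each component has its own boost, all the cubic terms in the
energy identity gain a factor $t^{-1}$ from a single pointwise
inequality, valid everywhere and for every combination of speeds.
H\"older's inequality in $L^6\times L^3\times L^2$ then gives the
integrable rate $t^{-4/3}$.

For a single speed, global existence under the null condition is due to
Christodoulou \cite{Ch} and Klainerman \cite{Kl2}. General quadratic
terms allow blow-up \cite{J}, although only after an exponentially long
time \cite{JK}, \cite{Kl1}. More recent approaches to the null
condition rest on $r^p$-weighted local energy estimates \cite{FM} or,
for a scalar equation, on bilinear estimates \cite{ZZ}. The space-time
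div-curl lemma used in \cite{ZZ} is a different tool from the
fixed-time identities above.

With several speeds, Yokoyama \cite{Y} obtained global solutions by
estimating the fundamental solution. Pointwise estimates for the linear
equation are also used in \cite{So} and \cite{KK}. The proof in
\cite{ST}, like that in \cite{H1}, follows \cite{KS} and \cite{Sid}. It
requires an auxiliary norm with weights $\langle c_kt-r\rangle$, four
weighted Sobolev inequalities, and separate estimates for the interior
region, the nonresonant terms, and the resonant terms. Metcalfe and
Sogge \cite{MS} and Lindblad, Nakamura, and Sogge \cite{LNS} gave
proofs based on weighted space-time energy estimates, which also apply
outside obstacles. The argument below needs no fundamental solution, no
auxiliary weighted norm, no space-time estimate, and no classification
of the interactions.

Several ingredients are borrowed. The idea of paying for the missing
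boosts with $t\|\square u\|_{L^2}$ belongs to Klainerman and Sideris
\cite{KS}, and \eqref{grad} below is a variant of their inequality. The
use of two energies and Lemma \ref{comm} come from \cite{Sid} and
\cite{ST}. The identities \eqref{frame} and their application to null
forms go back to \cite{Kl1} and \cite{Kl2}. Weighted $L^3$, $L^6$, and
$L^\infty$ bounds for $\partial u$, which contain the substance of
\eqref{linf}, appear in Hidano's paper \cite{H2}. What appears to be
new is the use of the boosts themselves in Lemmas \ref{null} and
\ref{sob}, and the way the two energies are combined at the end.

Section \ref{main} contains the statement, and Sections
\ref{seccomm}--\ref{secen} contain the proof. We quote only the
classical inequalities of Sobolev and Hardy and the local theory of
symmetric hyperbolic systems.

\section{Notation}

We use the notation of \cite{ST} where possible. Let $r=|x|$,
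$\langle\rho\rangle=(1+\rho^2)^{1/2}$, and
\[
\partial=(\partial_0,\ldots,\partial_3)=(\partial_t,\nabla),\qquad
\Omega=x\wedge\nabla,\qquad S=t\partial_t+r\partial_r.
\]
The symbol $\Gamma^a$ stands for an ordered product of $|a|$ fields
taken from $\Gamma=(\partial,\Omega,S)$, and $\Lambda^a$ for one taken
from $\Lambda=(\nabla,\Omega,r\partial_r)$. The commutator of any of
these fields with $\partial_\alpha$ is a constant linear combination of
the $\partial_\beta$.

For a function $v$ with values in $\rr^m$, put
$\square v=(\square_1v^1,\ldots,\square_mv^m)$. Its energy densities
and energies are
\[
e_\nu(v)=\sum_{|a|\le\nu-1}\sum_{k=1}^m
\bigl(|\partial_t\Gamma^av^k|^2+c_k^2|\nabla\Gamma^av^k|^2\bigr),
\qquad E_\nu(v(t))=\int_{\rr^3}e_\nu(v)\,dx.
\]
We collect the scaling field and the boosts in the array
\[
Kv=(Sv^k,\,L_kv^k)_{k=1}^m,\qquad L_k=c_k^2t\nabla+x\partial_t.
\]
Note that $L_k$ acts only on the $k$th component.

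The space $H^s_\Lambda$ consists of the functions on $\rr^3$ for which
the norm $\sum_{|a|\le s}\|\Lambda^af\|_{L^2}$ is finite. The space
$\dot H^\kappa_\Gamma(T)$ is the completion of
$C^\infty([0,T);C_0^\infty(\rr^3;\rr^m))$ with respect to
$\sup_{0\le t<T}E_\kappa^{1/2}(v(t))$. We call a function on
$[0,T]\times\rr^3$ \emph{regular} if it is smooth and vanishes for
large $|x|$.

Constants $C$ depend only on $\kappa$, the speeds, and the coefficients
of the forms under consideration. In particular, they do not depend on
$T$ or on the size of any support.

\section{Main Result}
\label{main}

Let $c_1>\cdots>c_m>0$. We write the system as
\begin{equation}
\label{pde}
\square u=N(u,u),
\end{equation}
where
\begin{subequations}
\begin{equation}
\label{form}
N^k(u,v)=\cc\,\partial_\alpha u^i\,\partial_\beta\partial_\gamma v^j,
\end{equation}
with summation over $0\le\alpha,\beta,\gamma\le3$ and $1\le i,j\le m$.
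The constant coefficients are subject to the symmetry condition
\begin{equation}
\label{sym}
\cc=C^{ikj}_{\alpha\beta\gamma}=C^{ijk}_{\alpha\gamma\beta}
\end{equation}
and, for each $k$, to the null condition
\begin{equation}
\label{nc}
C^{kkk}_{\alpha\beta\gamma}X_\alpha X_\beta X_\gamma=0
\quad\text{on}\quad
\mathcal N_k=\{X\in\rr^4:X_0^2=c_k^2(X_1^2+X_2^2+X_3^2)\}.
\end{equation}
\end{subequations}
As usual, the higher time derivatives occurring in $E_\nu(u(0))$ are
computed from \eqref{pde}, which is possible when $\partial u(0)$ is
small in $L^\infty$.

\begin{theorem}
\label{thm}
Let $\kappa\ge9$, and suppose that \eqref{sym} and \eqref{nc} hold.
There are constants $\eps_0,C>0$ with the following property. If
$\partial u(0)\in H^{\kappa-1}_\Lambda$ and
\begin{equation}
\label{small}
\delta\,\log\bigl(2+E_\kappa(u(0))\bigr)<\eps_0,
\qquad\text{where}\quad\delta=E_{\kappa-2}^{1/2}(u(0)),
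\end{equation}
then \eqref{pde} has a unique global solution with these data that
belongs to $\dot H^\kappa_\Gamma(T)$ for all $T>0$. For $t\ge0$,
\begin{equation}
\label{bounds}
E_{\kappa-2}^{1/2}(u(t))\le2\delta,\qquad
E_\kappa(u(t))\le2E_\kappa(u(0))\langle t\rangle^{C\delta}.
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem 3.1 of \cite{ST}, whose hypothesis is
$\delta\exp(CE_\kappa^{1/2}(u(0)))<\eps$ with $\eps$ small. Indeed,
$e^{-Cy}\log(2+y^2)$ is bounded for $y\ge0$, so that hypothesis implies
\eqref{small}. It also gives $\delta<\eps$, so \eqref{bounds} yields
the bounds stated there, namely $E_{\kappa-2}^{1/2}(u(t))<2\eps$ and
$E_\kappa(u(t))\le4E_\kappa(u(0))\langle t\rangle^{C\eps}$.
\end{remark}

\begin{remark}
As in \cite{ST}, speeds may be repeated, provided that
$\cc X_\alpha X_\beta X_\gamma$ vanishes on $\mathcal N_k$ whenever
$c_i=c_j=c_k$. The proof of Lemma \ref{comm} applies to each of these
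cubics. In Lemma \ref{null}, the vectors $Y^k$ that are nonzero at a
given point then belong to one speed and coincide, so \eqref{lead}
still vanishes. Nothing else changes.
\end{remark}

\section{Commutation}
\label{seccomm}

By a \emph{null form} we mean any bilinear expression of the type
\eqref{form} whose coefficients satisfy \eqref{nc}.

\begin{lemma}
\label{comm}
There are null forms $N^a_{bd}$ such that every smooth solution of
\eqref{pde} satisfies
\[
\square\Gamma^au=N(u,\Gamma^au)
+\sum_{\substack{|b|+|d|\le|a|\\ |d|<|a|}}
N^a_{bd}(\Gamma^bu,\Gamma^du).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be one of the fields, and write
$[\Gamma,\partial_\alpha]=A_{\alpha\beta}\partial_\beta$. The matrix
$A$ is zero, $-I$, or the generator of a spatial rotation. In each case
$e^{sA}$ preserves every cone $\mathcal N_k$. If $M$ is a null form,
the Leibniz rule gives
\[
\Gamma M(v,w)=M(\Gamma v,w)+M(v,\Gamma w)+M'(v,w),
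\]
with $M'$ of the type \eqref{form}. If $h_k(X)$ is the cubic that
\eqref{nc} associates with $M$, then the one associated with $M'$ is
$\frac{d}{ds}h_k(e^{sA}X)|_{s=0}$. This vanishes on $\mathcal N_k$, so
$M'$ is null. Since $\square$ commutes with $\partial$ and $\Omega$,
and $\square S=(S+2)\square$, the lemma follows by induction on $|a|$.
\end{proof}

\section{Pointwise Estimates for Null Forms}

Let $2c_0$ be the least distance between two different numbers in
$\{0,c_1,\ldots,c_m\}$. For $t\ge0$, define bounded vectors
$Y^k\in\mathcal N_k$ by
\[
Y^k(t,x)=
\begin{cases}
(1,-x/(c_kr))&\text{if }|c_kt-r|<c_0t,\\
0&\text{otherwise.}
\end{cases}
\]
At any point at most one of them is nonzero, and all of them vanish
where $r\le c_0t$.

\begin{lemma}
\label{pol}
For smooth $v$, $t\ge0$, and each $k$,
\[
t\,|\partial v^k-Y^k\partial_tv^k|\le C|Kv|.
\]
\end{lemma}

\begin{proof}
We may assume that $t>0$ and, by continuity, that $x\ne0$. With
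$\omega=x/r$, the definitions give
\begin{equation}
\label{frame}
c_kS\pm\omega\cdot L_k=(c_kt\pm r)(\partial_t\pm c_k\partial_r),
\qquad
\omega\wedge L_k=c_k^2t\,\omega\wedge\nabla.
\end{equation}
It follows that
\[
t\,|\nabla v^k+c_k^{-1}\omega\,\partial_tv^k|\le C|Kv|,
\qquad
|c_kt-r|\,|\partial_tv^k|\le C|Kv|.
\]
For the first inequality, split the vector into its radial and
tangential parts. For the second, write $2\partial_t$ as the sum of the
operators $\partial_t\pm c_k\partial_r$ and use $|c_kt-r|\le c_kt+r$.
Where $Y^k\ne0$, the first inequality is the assertion. Where $Y^k=0$,
the second bounds $t|\partial_tv^k|$, and then the first bounds
$t|\nabla v^k|$.
\end{proof}

The next lemma handles the null condition and the separation of the
speeds together.

\begin{lemma}
\label{null}
If $M$ is a null form and $u,v,w$ are smooth, then for $t\ge0$
\begin{multline*}
t\,|\langle M(u,v),\partial_tw\rangle|
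\le C\bigl[\,|Ku|\,|\partial^2v|\,|\partial w|\\
+|\partial u|\,|K\partial v|\,|\partial w|
+|\partial u|\,|\partial^2v|\,|Kw|\,\bigr].
\end{multline*}
\end{lemma}

\begin{proof}
Let $t>0$. Apply Lemma \ref{pol} to $u$, to $\partial_\gamma v$ and
then $\partial_tv$, and to $w$. For each $i,j,k$ we obtain
\begin{align*}
\partial_\alpha u^i&=Y^i_\alpha\,\partial_tu^i+O(t^{-1}|Ku|),\\
\partial_\beta\partial_\gamma v^j
&=Y^j_\beta Y^j_\gamma\,\partial_t^2v^j+O(t^{-1}|K\partial v|),\\
\partial_tw^k&=Y^k_0\,\partial_tw^k+O(t^{-1}|Kw|).
\end{align*}
The leading terms are $O(|\partial u|)$, $O(|\partial^2v|)$, and
$O(|\partial w|)$, respectively. Substitute them for the three factors
in $\langle M(u,v),\partial_tw\rangle$, one at a time. The errors obey
the stated bound, and what remains is
\begin{equation}
\label{lead}
\sum_{i,j,k}M^{ijk}_{\alpha\beta\gamma}\,
Y^i_\alpha Y^j_\beta Y^j_\gamma Y^k_0\;
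\partial_tu^i\,\partial_t^2v^j\,\partial_tw^k.
\end{equation}
Since at most one of $Y^1,\ldots,Y^m$ is nonzero, only the terms with
$i=j=k$ can contribute. These vanish by \eqref{nc}.
\end{proof}

\section{Sobolev Inequalities}

We now bound $Kv$ by energies that contain no boosts.

\begin{lemma}
\label{sob}
If $v$ is regular, then
\begin{align}
\label{l6}
\|Kv(t)\|_{L^6}
&\le C\bigl[E_2^{1/2}(v(t))+t\|\square v(t)\|_{L^2}\bigr],\\
\label{linf}
\langle t\rangle\|\partial v(t)\|_{L^\infty}
&\le C\bigl[E_3^{1/2}(v(t))+t\|\square v(t)\|_{H^1}\bigr].
\end{align}
\end{lemma}

\begin{proof}
For a scalar function $f$ we compute
\begin{align*}
\nabla\cdot L_kf
&=c_k^2t\triangle f+x\cdot\nabla\partial_tf+3\partial_tf
=\partial_t(S+2)f-t\,\square_kf,\\
\nabla\wedge L_kf&=\nabla\partial_tf\wedge x=-\partial_t\Omega f.
\end{align*}
Every vector field $F\in C_0^\infty(\rr^3;\rr^3)$ satisfies
$\|\nabla F\|_{L^2}^2
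=\|\nabla\cdot F\|_{L^2}^2+\|\nabla\wedge F\|_{L^2}^2$.
Apply this to $L_kv^k$ and to its first spatial derivatives. As the
derivatives of $Sv$ are part of the energy, we find
\begin{equation}
\label{grad}
\|\nabla Kv\|_{H^j}
\le C\bigl[E_{j+2}^{1/2}(v(t))+t\|\square v\|_{H^j}\bigr],
\qquad j=0,1.
\end{equation}
The case $j=0$ gives \eqref{l6}, by Sobolev's inequality.

Where $r\le c_0t$, Lemma \ref{pol} reads $t|\partial v|\le C|Kv|$.
Hence at every point
\[
\langle t\rangle|\partial v|\le C|Kv|+C\langle r\rangle|\partial v|.
\]
For the first term, use
$\|Kv\|_{L^\infty}\le C\|Kv\|_{W^{1,6}}\le C\|\nabla Kv\|_{H^1}$
and \eqref{grad}. For the second, take $f=\partial v$ in the classical
inequality
\[
\langle r\rangle|f(x)|\le C\sum_{j+|b|\le2}\|\nabla^j\Omega^bf\|_{L^2}.
\]
When $r\le1$, this is the embedding $H^2\subset L^\infty$ on $\rr^3$.
When $r\ge1$, it is the same embedding for $f(\rho\omega)$ on the
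cylinder $[r,r+1]\times\mathbb S^2$, where
$d\rho\,d\omega\le r^{-2}dx$. This proves \eqref{linf}.
\end{proof}

\section{Decay Estimates}

Let $u$ be a regular solution of \eqref{pde}. We abbreviate
$E_\nu(u(t))$ to $E_\nu$ or $E_\nu(t)$, and set
\[
\mu=\kappa-2,\qquad
W(t)=\sum_{|a|\le\mu-3}\|\partial\Gamma^au(t)\|_{L^\infty}.
\]
If $|b|+|d|\le\kappa-1$, then the smaller of $|b|$ and $|d|+1$ is at
most $\lfloor\kappa/2\rfloor$, and $\lfloor\kappa/2\rfloor\le\mu-3$
because $\kappa\ge9$. So one factor of
$|\partial\Gamma^bu|\,|\partial^2\Gamma^du|$ is at most $CW$, and Lemma
\ref{comm} gives
\begin{alignat}{2}
\label{tame1}
|\square\Gamma^au-N(u,\Gamma^au)|&\le CWe_{|a|+1}^{1/2}(u),
&\qquad&|a|\le\kappa-1,\\
\label{tame2}
\|\square\Gamma^au\|_{L^2}&\le CWE_{|a|+2}^{1/2},
&&|a|\le\kappa-2.
\end{alignat}

\begin{lemma}
\label{decay}
At any time when $E_\mu$ is sufficiently small,
\begin{subequations}
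\begin{alignat}{2}
\label{d1}
W&\le C\langle t\rangle^{-1}E_\mu^{1/2},&&\\
\label{d2}
\|\partial\Gamma^au\|_{L^3}&\le C\langle t\rangle^{-1/3}E_\kappa^{1/2},
&\qquad&|a|\le\kappa-3,\\
\label{d3}
\|K\Gamma^au\|_{L^6}&\le CE_\kappa^{1/2},
&&|a|\le\kappa-2.
\end{alignat}
\end{subequations}
\end{lemma}

\begin{proof}
By \eqref{linf} and \eqref{tame2},
\begin{equation}
\label{absorb}
\langle t\rangle\|\partial\Gamma^au\|_{L^\infty}
\le C(1+tW)E_{|a|+3}^{1/2},\qquad|a|\le\kappa-3.
\end{equation}
Summing over $|a|\le\mu-3$ gives
$\langle t\rangle W\le C(1+tW)E_\mu^{1/2}$. If $CE_\mu^{1/2}\le1/2$,
the term containing $tW$ can be absorbed on the left. This proves
\eqref{d1} and shows that $tW\le1$. Now \eqref{d2} follows from
\eqref{absorb} and
$\|f\|_{L^3}\le\|f\|_{L^2}^{2/3}\|f\|_{L^\infty}^{1/3}$, while
\eqref{d3} follows from \eqref{l6} and \eqref{tame2}.
\end{proof}

\section{Energy Estimates}
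\label{secen}

\subsection*{Local solutions}
By \eqref{sym}, there is a $\rho_0>0$ such that \eqref{pde} can be
written as a first-order symmetric hyperbolic system for $\partial u$
in the range $|\partial u|\le\rho_0$. We use the following standard
facts; see \cite{Kato} and \cite[Chapter 2]{Ma}. Data with
$\partial u(0)\in H^{\kappa-1}$ and
$\|\partial u(0)\|_{L^\infty}<\rho_0$ determine a unique maximal
solution with $\partial u\in C([0,T_*);H^{\kappa-1})$ and
$\|\partial u(t)\|_{L^\infty}<\rho_0$. If $T_*<\infty$, then either
$\|\partial u(t)\|_{H^{\kappa-1}}$ is unbounded or
$\sup_t\|\partial u(t)\|_{L^\infty}=\rho_0$. For $T<T_*$, the function
$\partial u\in C([0,T];H^{\kappa-1})$ depends continuously on
$\partial u(0)\in H^{\kappa-1}$, and $u$ is regular on $[0,T]$ if the
data are in $C_0^\infty$.

The uniqueness in Theorem \ref{thm} follows from these facts, and the
case $\delta=0$ is trivial. So let $\delta>0$ satisfy \eqref{small},
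which makes $\delta<\eps_0/\log2$ small. Until the last subsection we
take the data in $C_0^\infty$, and we work on an interval $[0,T]$,
$T<T_*$, on which
\begin{equation}
\label{boot}
E_\mu(t)\le4\delta^2.
\end{equation}
Lemma \ref{decay} applies there, so $W\le C\delta\langle t\rangle^{-1}$.

\subsection*{General energy inequality}
Write $N(u,v)=G^{\beta\gamma}\partial_\beta\partial_\gamma v$. By
\eqref{sym}, the $m\times m$ matrices $G^{\beta\gamma}=G^{\gamma\beta}$
are symmetric, and $|G|+|\partial G|\le CW$. Therefore
\begin{align*}
2\langle\square v,\partial_tv\rangle
&=\partial_te_1(v)-2\nabla\cdot\sum_kc_k^2\,\partial_tv^k\,\nabla v^k,\\
2\langle N(u,v),\partial_tv\rangle
&=2\partial_\gamma\langle G^{\beta\gamma}\partial_\beta v,
\partial_tv\rangle
-\partial_t\langle G^{\beta\gamma}\partial_\beta v,
\partial_\gamma v\rangle+O(W|\partial v|^2).
\end{align*}
Let $\nu\le\kappa$. Subtract these identities, put $v=\Gamma^au$, and
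sum over $|a|\le\nu-1$. In view of \eqref{tame1}, we obtain a density
$\tilde e_\nu$ and a flux $p_\nu$ such that, with $e_\nu=e_\nu(u)$,
\begin{equation}
\label{local}
|\partial_t\tilde e_\nu+\nabla\cdot p_\nu|
\le C\delta\langle t\rangle^{-1}e_\nu,\qquad
|\tilde e_\nu-e_\nu|\le C\delta e_\nu,\qquad
|p_\nu|\le Ce_\nu.
\end{equation}
Integrate in $x$ and apply Gronwall's inequality, noting that
$\int_0^t\langle s\rangle^{-1}ds\le\log(2\langle t\rangle)$. For small
$\delta$ the result is
\begin{equation}
\label{growth}
E_\nu(t)\le2E_\nu(0)\langle t\rangle^{C\delta},\qquad\nu\le\kappa.
\end{equation}

\subsection*{Lower energy}
For $E_\mu$ we can afford to lose derivatives, so we start from the
unmodified identity
\[
E_\mu'=2\sum_{|a|\le\kappa-3}
\int\langle\square\Gamma^au,\partial_t\Gamma^au\rangle\,dx.
\]
By Lemma \ref{comm}, the right side is a finite sum of integrals
$\int\langle M(f,g),\partial_th\rangle\,dx$, where $M$ is a null form
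and each of $f,g,h$ is some $\Gamma^bu$ with $|b|\le\kappa-3$. Lemma
\ref{null} and H\"older's inequality bound such an integral by
\begin{multline*}
Ct^{-1}\bigl[\,\|Kf\|_{L^6}\|\partial^2g\|_{L^2}\|\partial h\|_{L^3}
+\|\partial f\|_{L^3}\|K\partial g\|_{L^6}\|\partial h\|_{L^2}\\
+\|\partial f\|_{L^3}\|\partial^2g\|_{L^2}\|Kh\|_{L^6}\bigr].
\end{multline*}
By \eqref{d2} and \eqref{d3}, every norm here is at most
$CE_\kappa^{1/2}$, and the $L^3$ norms carry an additional factor
$\langle t\rangle^{-1/3}$. Thus
\begin{equation}
\label{low}
E_\mu'(t)\le Ct^{-4/3}E_\kappa^{3/2}(t).
\end{equation}

\subsection*{Closing the estimates}
The energy $E_\kappa$ in \eqref{low} need not be small. We therefore
rely on \eqref{growth} up to a late time $\tau$, and use \eqref{low}
only afterwards. Set
\[
B=2+E_\kappa(0),\qquad\tau=(B/\delta)^{12}\ge1.
\]
By \eqref{small}, $\delta\log\tau\le12\eps_0+12\delta\log(1/\delta)$,
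which is as small as we wish if $\eps_0$ is small. So \eqref{growth}
with $\nu=\mu$ gives
\[
E_\mu(t)\le2\delta^2\langle\tau\rangle^{C\delta}\le\tfrac52\delta^2,
\qquad t\le\min(\tau,T).
\]
For $\tau\le t\le T$ and small $\delta$, we combine \eqref{low} with
\eqref{growth} for $\nu=\kappa$ to get
$E_\mu'(t)\le CB^{3/2}t^{-5/4}$. Hence
\[
E_\mu(t)\le\tfrac52\delta^2+CB^{3/2}\tau^{-1/4}
\le\tfrac52\delta^2+C\delta^3\le3\delta^2.
\]
This improves \eqref{boot}, which by continuity must then hold on all
of $[0,T_*)$. So does \eqref{growth}. Since also
$\|\partial u\|_{L^\infty}\le C\delta\le\rho_0/2$, we conclude that
$T_*=\infty$ and that \eqref{bounds} holds. Theorem \ref{thm} is proved
for data in $C_0^\infty$.

\subsection*{Conclusion of the proof}
General data are reached by a routine approximation. Only $\partial u$
enters the equation and the norms, so we normalize the additive
constant by requiring $u(0)\in L^6$. Fix $\chi\in C_0^\infty(\rr^3)$
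with $0\le\chi\le1$, $\chi=1$ for $r\le1$, and $\chi=0$ for $r\ge2$.
For $|b|\le\kappa-1$ we have
$\langle r\rangle^{-1}\Lambda^bu(0)\in L^2$, by Hardy's inequality if
$|b|=0$ and by hypothesis otherwise. Multiplying the data by
$\chi(x/n)$ and mollifying therefore produces $C_0^\infty$ data with
$\partial u_n(0)\to\partial u(0)$ in $H_\Lambda^{\kappa-1}$.

Expressing time derivatives through \eqref{pde}, and using the Leibniz
rule and $H^2\subset L^\infty$, we see that
$\partial\Gamma^au_n(0)\to\partial\Gamma^au(0)$ in $L^2$ for
$|a|\le\kappa-1$. For large $n$, then, \eqref{small} holds, and the
solutions $u_n$ are global and satisfy \eqref{bounds} with
$\delta_n\to\delta$ in place of $\delta$.

Let $u$ be the maximal solution with the given data, and let $T<T_*$.
Continuous dependence and the equation show that
$\partial\Gamma^au_n\to\partial\Gamma^au$ in
$C([0,T];L^2_{\mathrm{loc}})$ for $|a|\le\kappa-1$. To control large
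$r$, integrate \eqref{local} for $u_n$ against $1-\chi(x/R)$.
Gronwall's inequality gives, for $t\le T$,
\[
\int_{r\ge2R}e_\kappa(u_n)(t)\,dx
\le C_T\Bigl[\int_{r\ge R}e_\kappa(u_n)(0)\,dx
+R^{-1}E_\kappa(u_n(0))\Bigr],
\]
with $C_T$ independent of $n$ and $R$. The right side tends to zero as
$R\to\infty$, uniformly in $n$, because $e_\kappa(u_n)(0)$ converges in
$L^1$. Thus $\sup_{t\le T}E_\kappa((u_n-u)(t))\to0$. This shows that
$u\in\dot H^\kappa_\Gamma(T)$ and that $u$ satisfies \eqref{bounds} on
$[0,T_*)$. As before, these bounds force $T_*=\infty$, and Theorem
\ref{thm} follows. \qed

\end{document}
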